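\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}

\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\par\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\defl}{\mathrm{def}}
\newcommand{\ind}{\mathrm{ind}}
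\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sup}{\mathrm{Sup}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Rab}{R^{\mathrm{ab}}}
\newcommand{\nor}{\trianglelefteq}

\title{Faithful Brauer Induction and Deflation for Biset Functors
\footnote{MR Subject Classification 19A22, 20C15, 20D10}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We prove that every faithful irreducible character of a finite group is an integral linear combination of monomial characters, induced from nilpotent subgroups, all of whose irreducible constituents are faithful. This is the integral form of a theorem of Lemke Oliver and Smith. A second version of Brauer's theorem controls the constituents on all subnormal subgroups at once. Both rest on a connectivity theorem for the supplements to a normal subgroup, which shows that induction theorems for biset functors pass to kernels of deflation. As a consequence, the map $\Rab_+\to R$ from the theory of canonical induction formulas has an integral section that commutes with inflation and, term by term, with deflation.
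\end{abstract}

\section{Introduction}

By Brauer's induction theorem \cite{Brauer}, the character ring $R(G)$ of a finite group $G$ is spanned over $\ZZ$ by the monomial characters $\ind_H^G\varphi$, where $H\le G$ and $\varphi$ is a linear character of $H$. In other words, the map $b_G\colon\Rab_+(G)\to R(G)$, $[H,\varphi]_G\mapsto\ind_H^G\varphi$, is surjective. Boltje found a canonical section $a_G$ of $b_G$ that commutes with restrictions and inflations, see \cite{Boltje1990} and \cite{Boltje1998}. To bring further operations into this theory, Boltje, Raggi-C\'ardenas and Valero-Elizondo \cite{BRV} extended the $-_+$-construction to Bouc's biset functors \cite{Bouc}, and Mutlu \cite{Mutlu} has recently developed canonical induction in the presence of inflations. The operation that does not fit is {\em deflation}, the passage to the fixed points of a normal subgroup. It is defined on $\Rab_+$ and commutes with $b$, but it commutes neither with the mark morphism nor with $a$. For the irreducible character $\chi$ of degree $2$ of $S_3$ one has
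\begin{equation*}
  a_{S_3}(\chi)=[C_3,\omega]+[C_2,1]+[C_2,\mathrm{sgn}]-[1,1]\,,
\end{equation*}
where $\omega\neq1$. Although $\chi$ is faithful, three of the four terms contain characters of $S_3/C_3$, and these disappear only by cancellation. It is natural to ask whether Brauer's theorem always holds without such cancellation.

\smallskip
The same question arises in number theory. There Brauer's theorem expresses an Artin $L$-function through Hecke $L$-functions, and one wants to keep out the $L$-functions of smaller Galois extensions. For $N\nor G$, Lemke Oliver, Thorner and Zaman \cite{LTZ} formulated the hypothesis that every irreducible character which is non-trivial on $N$ is a {\em rational} linear combination of characters $\ind_H^G\varphi$ with $\varphi$ non-trivial on $H\cap N$. They verified it in special cases. Lemke Oliver and Smith \cite{LS} proved it in general. They showed, more strongly, that the vector space spanned by the faithful irreducible characters is spanned by the monomial characters it contains. This is the faithful analogue of Artin's induction theorem. We know of no earlier proof of either statement with integer coefficients.

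\smallskip
In this paper we prove the faithful analogue of Brauer's theorem (Theorem~\ref{thm faithful}):

\smallskip
{\em Every faithful irreducible character of a finite group is an integral linear combination of characters $\ind_H^G\varphi$, with $H$ nilpotent and $\varphi$ linear, all of whose irreducible constituents are faithful.}

\smallskip\noindent
If the subgroups $H$ are not required to be nilpotent, one can prescribe much more than the kernel (Theorem~\ref{thm subnormal}):

\smallskip
{\em Every irreducible character $\chi$ of a finite group is an integral linear combination of monomial characters all of whose irreducible constituents $\chi'$ satisfy $(\chi'_S,\mu)/\chi'(1)=(\chi_S,\mu)/\chi(1)$ for every subnormal subgroup $S$ and every linear character $\mu$ of $S$.}

\smallskip\noindent
To our knowledge the second statement is new even with rational coefficients. It yields a section of $b$ that commutes with isogations, inflations and deflations, in which no cancellation of the above kind occurs (Theorem~\ref{thm section}). Such a section cannot commute with restrictions.

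\smallskip
With rational coefficients, Artin's theorem reduces the problem for one normal subgroup $N$ to the case that $G/N$ is cyclic. With integer coefficients one has to deal with non-cyclic quotients. The key is Theorem~\ref{thm connected}: if $G/N$ is nilpotent, then any two nilpotent supplements to $N$ in $G$ are joined by a chain of inclusions and conjugations of nilpotent supplements. Here $N$ is arbitrary, and `nilpotent' may be replaced by `supersolvable' or `solvable'. It follows that, for biset functors in general, induction theorems from these classes pass to kernels of deflation (Theorem~\ref{thm kernel}). The use of nilpotent subgroups for faithful induction goes back to \cite{LS}. The last step of our connectivity proof climbs through normalizers of $p$-subgroups, as in the proofs of Webb's conjecture by Symonds \cite{Symonds} and Bux \cite{Bux}. The classification of finite simple groups is not used.

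\smallskip
Section~2 collects facts on characters and monomial modules. Section~3 contains the connectivity theorem, and Section~4 applies it to biset functors. The two forms of Brauer's theorem are proved in Sections~5 and~6. In Section~7 we construct the section of $b$.

\section{Characters and Monomial Modules}

All groups are finite. Unless stated otherwise, modules are finite-dimensional over $\CC$.

\begin{nothing}\label{noth characters} {\em Characters.}\quad
We write $\hat H$ for the group of linear characters of $H$, and $\chi_H$ for the restriction of $\chi$ to $H$. The following facts can be found in \cite{Isaacs1976}.

\smallskip
(a) (Brauer) $R(G)$ is spanned by monomial characters induced from nilpotent subgroups. Every irreducible character of a nilpotent group is monomial.

\smallskip
(b) (Clifford) Let $N\nor G$ and $\vartheta\in\Irr(N)$, and let $T\le G$ contain the stabilizer of $\vartheta$. Then induction is a bijection from the irreducible characters of $T$ lying over $\vartheta$ to those of $G$ lying over $\vartheta$.

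\smallskip
(c) (Gallagher) If $\vartheta$ extends to a character $\Theta$ of $G$, then every irreducible character of $G$ lying over $\vartheta$ equals $\Theta\beta$ for some $\beta\in\Irr(G/N)$.

\smallskip
(d) (Mackey) For $H,S\le G$, a character $\theta$ of $H$ and $\mu\in\hat S$, one has
\begin{equation}\label{eqn Mackey}
  \bigl((\ind_H^G\theta)_S,\mu\bigr)=\sum_{g\in[H\backslash G/S]}\bigl(\theta_{H\cap{}^gS},({}^g\mu)_{H\cap{}^gS}\bigr)\,.
\end{equation}
\end{nothing}

\begin{nothing}\label{noth Rab} {\em The biset functor $\Rab_+$.}\quad
The group $\Rab_+(G)$ is free abelian on the conjugacy classes $[H,\varphi]_G$ of pairs with $H\le G$ and $\varphi\in\hat H$. By \cite[Section~4]{BRV} these groups form a biset functor. Restriction is given by the Mackey formula, and inflation by taking preimages. For $N\nor G$, the deflation of $[H,\varphi]_G$ is $[HN/N,\varphi]_{G/N}$ if $\varphi$ is trivial on $H\cap N$, and it is $0$ otherwise. The maps $b_G$ commute with these operations, where deflation on $R$ takes $N$-fixed points.
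\end{nothing}

\begin{nothing}\label{noth monomial} {\em Monomial modules.}\quad
We call a $\CC G$-module {\em monomial} if it is a direct sum of lines that are permuted by $G$. Equivalently, its character is a sum of monomial characters. Direct sums, tensor products and pull-backs along group homomorphisms of monomial modules are monomial.

Let $K\nor G$ and let $\lambda\in\hat K$ be $G$-stable. Then the $\lambda$-isotypic component of a monomial module is again monomial. In fact, for $\ind_H^G\varphi$ this component is $0$ unless $\varphi$ and $\lambda$ agree on $H\cap K$. If they agree, it is induced from their common extension to $HK$. In particular, the $K$-fixed points of a monomial module are monomial.
\end{nothing}

\begin{notation}
Let $\calS$ be a set of subgroups of $G$ that is closed under conjugation. We denote by $R(G|\calS)$ the $\ZZ$-span of those $\chi\in\Irr(G)$ with $(\chi_S,1)=0$ for all $S\in\calS$. For $H\le G$ we set $\calS_H:=\{H\cap S\mid S\in\calS\}$. For $N\nor G$ we write $R(G|N)$ for $R(G|\{N\})$. It is spanned by the irreducible characters whose kernel does not contain $N$, and it is the kernel of $\defl^G_{G/N}$.
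\end{notation}

\begin{lemma}\label{lem fixed}
Let $\theta$ be a character of $H\le G$. Then $\ind_H^G\theta\in R(G|\calS)$ if and only if $\theta\in R(H|\calS_H)$. If $\theta$ is linear, this holds if and only if $\theta$ is non-trivial on $H\cap S$ for all $S\in\calS$.
\end{lemma}

\begin{proof}
Apply (\ref{eqn Mackey}) with $\mu=1$. All summands are non-negative.
\end{proof}

\section{Supplements to a Normal Subgroup}

In this section and the next, $\calX$ is a subgroup-closed saturated formation of solvable groups. This means that $\calX$ is a non-empty class of solvable groups with the following properties, where $\Phi$ denotes the Frattini subgroup.

\smallskip
(i) $\calX$ is closed under isomorphisms, subgroups and quotients.

\smallskip
(ii) If $G/N_1\in\calX$ and $G/N_2\in\calX$, then $G/(N_1\cap N_2)\in\calX$.

\smallskip
(iii) If $G/\Phi(G)\in\calX$, then $G\in\calX$.

\smallskip\noindent
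The nilpotent groups, the supersolvable groups and the solvable groups form such classes, see \cite[Chapter~VI]{Huppert}.

\begin{definition}
Let $N\nor G$ with $G/N\in\calX$. A {\em supplement} to $N$ is a subgroup $H\le G$ with $HN=G$. We denote by $\Sup(G,N)$ the set of supplements that belong to $\calX$. We join two members of $\Sup(G,N)$ if they are conjugate in $G$ or if one contains the other. This makes $\Sup(G,N)$ a graph.
\end{definition}

\begin{lemma}\label{lem exist}
If $G/N\in\calX$, then every supplement to $N$ contains a member of $\Sup(G,N)$.
\end{lemma}

\begin{proof}
Every supplement contains a minimal one, say $K$. A maximal subgroup of $K$ not containing $K\cap N$ would be a smaller supplement. Hence $K\cap N\le\Phi(K)$, and $K/\Phi(K)$ is a quotient of $G/N$. By (i) and (iii), $K\in\calX$.
\end{proof}

\begin{theorem}\label{thm connected}
Let $G$ be any finite group and let $N\nor G$ with $G/N\in\calX$. Then the graph $\Sup(G,N)$ is non-empty and connected.
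\end{theorem}

\begin{proof}
It is non-empty by Lemma~\ref{lem exist}. We prove that it is connected by induction on $|G|+|N|$. If $G\in\calX$, then $G$ is joined to every vertex. So assume $G\notin\calX$. Then $N\neq1$, and all vertices are proper subgroups of $G$.

Let $H<G$ be any proper supplement to $N$. The vertices contained in $H$ form the set $\Sup(H,H\cap N)$. By induction they lie in a single component of $\Sup(G,N)$, which we denote by $c(H)$. If two proper supplements $H$ and $H'$ are conjugate, or if one contains the other, then $c(H)=c(H')$. It suffices to show that $c(H)$ is the same for all vertices $H$.

\smallskip
(a) Suppose that $G/M\notin\calX$ for some $1\neq M\nor G$. If $K/M\in\Sup(G/M,NM/M)$, then $K$ is a proper supplement to $N$ in $G$. By induction $\Sup(G/M,NM/M)$ is connected, so $c(K)$ does not depend on $K$. For every vertex $H$ we have $HM/M\in\Sup(G/M,NM/M)$ and $c(H)=c(HM)$. This settles the present case.

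From now on all proper quotients of $G$ belong to $\calX$. By (ii), $G$ has a unique minimal normal subgroup $N_0$, and $N_0\le N$. By (iii), $\Phi(G)=1$.

\smallskip
(b) Suppose that $N_0<N$. By induction, the subgraph $\Sup(G,N_0)$ of $\Sup(G,N)$ is connected. Fix $K\in\Sup(G,N_0)$, let $H\in\Sup(G,N)$, and set $L:=HN_0$. If $L=G$, then $H\in\Sup(G,N_0)$ and $c(H)=c(K)$. Otherwise $L$ is a proper supplement to $N$. Since $L=(K\cap L)N_0$, so is $K\cap L$, and
\begin{equation*}
  c(H)=c(L)=c(K\cap L)=c(K)\,.
\end{equation*}

(c) It remains to treat the case $N=N_0$. If $N=G$, then the trivial subgroup is joined to every vertex. Otherwise choose a minimal normal subgroup $M/N$ of $G/N$. Since $G/N$ is solvable, $M/N$ is a $p$-group for some prime $p$.

We claim that no normal $p$-subgroup $P$ of $G$ satisfies $PN=M$. Such a subgroup $P$ is non-trivial, so it contains $N$ and equals $M$. Then $Z(M)\ne1$, and therefore $N\le Z(M)$. As $\Phi(G)=1$, there is a maximal subgroup $K$ of $G$ with $KN=G$. The group $K\cap M$ is normalized by $K$ and centralized by $N$. So it is normal in $G$, and since it does not contain $N$, it is trivial. But then $M=(K\cap M)N=N$, a contradiction.

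Let $H$ be a proper supplement and let $P$ be a Sylow $p$-subgroup of $H\cap M$. Since $(H\cap M)/(H\cap N)\cong M/N$ is a $p$-group, we have $H\cap M=P(H\cap N)$ and $PN=M$. The Frattini argument gives
\begin{equation*}
  H=N_H(P)(H\cap M)=N_H(P)(H\cap N)\,.
\end{equation*}
Thus $N_H(P)$ is a supplement to $N$. So is $N_G(P)$, and it is proper by the claim. Therefore
\begin{equation}\label{eqn climb}
  c(H)=c(N_H(P))=c(N_G(P))\,.
\end{equation}
Now fix a component $c$. Among the proper supplements $H$ with $c(H)=c$, choose one for which $|P|$ is maximal. By (\ref{eqn climb}) also $c(N_G(P))=c$, so $P$ is a Sylow $p$-subgroup of $N_M(P)$. Hence $P$ is a Sylow $p$-subgroup of $M$. Thus every component has the form $c(N_G(P))$ with $P$ a Sylow $p$-subgroup of $M$. These subgroups $P$ are all conjugate, so there is only one component.
\end{proof}

\begin{remark}
If $\calX$ is the class of $p$-groups, Theorem~\ref{thm connected} follows from Sylow's theorem. If $N$ is an abelian minimal normal subgroup and $G\notin\calX$, it is Gasch\"utz's theorem \cite{Gaschuetz} that the complements to $N$ are conjugate. What we need below is that $N$ is allowed to be non-solvable.
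\end{remark}

\section{The Kernel of Deflation}

Let $\calD$ be the subcategory of the biset category generated by all isogations, inductions and deflations. In \cite{BRV} it is denoted by $\calD_{\{k_1,p_2\}}$. A biset functor on $\calD$ over $\ZZ$ is the same as a covariant functor from finite groups to abelian groups under which inner automorphisms act trivially.

\begin{nothing} {\em The colimit $F_\calH(G)$.}\quad
Let $F$ be a biset functor on $\calD$, or a Mackey functor on $G$. Let $\calH$ be a set of subgroups of $G$ that is closed under conjugation and intersection. We denote by $F_\calH(G)$ the abelian group generated by symbols $\langle H,a\rangle$, for $H\in\calH$ and $a\in F(H)$, which are additive in $a$ and satisfy
\begin{equation*}
  \langle{}^gH,{}^ga\rangle=\langle H,a\rangle\quad(g\in G)\,,\qquad
  \langle H',\ind_H^{H'}a\rangle=\langle H,a\rangle\quad(H\le H'\in\calH)\,.
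\end{equation*}
The first relations define the summand of $F_+(G)$ that belongs to $\calH$. Induction defines a map $b_\calH\colon F_\calH(G)\to F(G)$.
\end{nothing}

The following lemma is due to Dress \cite{Dress}. We include the short proof.

\begin{lemma}\label{lem Dress}
Let $F$ be a Mackey functor on $G$ which is a module over a Green functor $A$. Assume that $1=\sum_i\ind_{H_i}^G\alpha_i$ in $A(G)$, with $H_i\in\calH$ and $\alpha_i\in A(H_i)$. Then $b_\calH$ is bijective.
\end{lemma}

\begin{proof}
Set $\tau(x):=\sum_i\langle H_i,\alpha_i\cdot\res^G_{H_i}x\rangle$ for $x\in F(G)$. The Frobenius identity gives $b_\calH\circ\tau=\id$. For $H\in\calH$ and $a\in F(H)$, the Mackey formula and the Frobenius identity give
\begin{equation*}
  \tau(\ind_H^Ga)=\sum_i\sum_{g\in[H\backslash G/H_i]}\bigl\langle H\cap{}^gH_i,\ \res({}^g\alpha_i)\cdot\res(a)\bigr\rangle
  =\Bigl\langle H,\ \res^G_H\Bigl(\sum_i\ind_{H_i}^G\alpha_i\Bigr)\cdot a\Bigr\rangle\,.
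\end{equation*}
The last term is $\langle H,a\rangle$.
\end{proof}

The auxiliary subgroup $M$ in the next theorem will allow us to treat several normal subgroups, one at a time.

\begin{theorem}\label{thm kernel}
Let $F$ be a biset functor on $\calD$ and let $M,N\nor G$. Set
\begin{equation*}
  \calH:=\{H\mid M\le H\le G,\ H/M\in\calX\}\,,\qquad
  \calL:=\{L/N\mid MN\le L\le G,\ L/MN\in\calX\}\,.
\end{equation*}
For $H\le G$, let $d_H\colon F(H)\to F(HN/N)$ be induced by the natural epimorphism. Assume that $b_\calH\colon F_\calH(G)\to F(G)$ is surjective, that $b_\calL\colon F_\calL(G/N)\to F(G/N)$ is injective, and that $d_H$ is surjective for all $H\in\calH$. Then
\begin{equation*}
  \ker(\defl^G_{G/N})=\sum_{H\in\calH}\ind_H^G(\ker d_H)\,.
\end{equation*}
\end{theorem}

\begin{proof}
Denote the right hand side by $I$. By functoriality, $I\subseteq\ker(\defl^G_{G/N})$. We construct a homomorphism $\sigma\colon F_\calL(G/N)\to F(G)/I$.

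Let $L/N\in\calL$ and $y\in F(L/N)$. The groups $H\in\calH$ with $HN=L$ are the preimages of the members of $\Sup(L/M,MN/M)$. Choose such an $H$, choose $a\in F(H)$ with $d_H(a)=y$, and set
\begin{equation*}
  \sigma_L(y):=\ind_H^Ga+I\,.
\end{equation*}
By the definition of $I$, this does not depend on $a$. If $H\le H'\in\calH$ and $H'N=L$, then $d_{H'}(\ind_H^{H'}a)=y$, so $H$ and $H'$ give the same value. If $l\in L$, then $d_{{}^lH}({}^la)={}^ly=y$, so $H$ and ${}^lH$ give the same value. By Theorem~\ref{thm connected}, $\sigma_L(y)$ does not depend on $H$.

The maps $\sigma_L$ are additive, and $\sigma_{{}^gL}({}^gy)=\sigma_L(y)$ for $g\in G$. Let $L/N\le L'/N$ both be in $\calL$. Choose $H'\in\calH$ with $H'N=L'$ and set $H:=H'\cap L$. Then $H\in\calH$ and $HN=L$. If $d_H(a)=y$, then $d_{H'}(\ind_H^{H'}a)=\ind_{L/N}^{L'/N}y$. Hence $\sigma_{L'}(\ind_{L/N}^{L'/N}y)=\sigma_L(y)$. Thus $\sigma(\langle L/N,y\rangle):=\sigma_L(y)$ is well-defined.

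Now let $x\in\ker(\defl^G_{G/N})$ and write $x=\sum_{H\in\calH}\ind_H^Ga_H$. The element $z:=\sum_{H\in\calH}\langle HN/N,d_H(a_H)\rangle$ satisfies $b_\calL(z)=\defl^G_{G/N}x=0$. Hence $z=0$, and $x+I=\sigma(z)=0$.
\end{proof}

\begin{corollary}\label{cor biset}
Let $F$ be a biset functor on the full biset category. Assume that $F$ is a module over a Green biset functor $A$ with $A(G)=\sum_{H\le G,\,H\in\calX}\ind_H^GA(H)$ for all $G$. Then, for all $N\nor G$,
\begin{equation*}
  \ker(\defl^G_{G/N})=\sum_{H\le G,\ H\in\calX}\ind_H^G\bigl(\ker(\defl^H_{H/(H\cap N)})\bigr)\,.
\end{equation*}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm kernel} with $M=1$. The maps $b_\calH$ and $b_\calL$ are bijective by Lemma~\ref{lem Dress}, and every deflation is split by inflation.
\end{proof}

\begin{corollary}\label{cor characters}
Let $M,N\nor G$ and let $\calH$ be the set of subgroups $H\ge M$ of $G$ such that $H/M$ is nilpotent. Then
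\begin{equation*}
  R(G)=\sum_{H\in\calH}\ind_H^GR(H)\quad\text{and}\quad R(G|N)=\sum_{H\in\calH}\ind_H^GR(H|H\cap N)\,.
\end{equation*}
\end{corollary}

\begin{proof}
Let $\calX$ be the class of nilpotent groups. Apply Brauer's theorem to the trivial characters of $G/M$ and $G/MN$, and inflate to $G$ and $G/N$, respectively. By Lemma~\ref{lem Dress}, the maps $b_\calH$ and $b_\calL$ for $F=R$ are bijective. The maps $d_H$ are split by inflation. So Theorem~\ref{thm kernel} applies.
\end{proof}

\begin{example}
(a) Let $K$ be a field of characteristic $0$. By the Witt--Berman theorem, the ring $R_K(G)$ of $KG$-modules is generated by induction from extensions of cyclic groups by groups of prime power order, see \cite[Section~12.6]{Serre}. These groups are supersolvable. So Corollary~\ref{cor biset} applies to $R_K$, with $\calX$ the class of supersolvable groups.

\smallskip
(b) Let $k$ be an algebraically closed field of characteristic $p>0$ and let $F(G)$ be the Grothendieck group of projective $kG$-modules. Extension of scalars makes $F$ a biset functor on $\calD$. As a Mackey functor it is a module over the Brauer character ring, which is generated by induction from nilpotent subgroups. The map $d_H$ sends the projective cover of a simple module $S$ to the projective cover of $S$ over $HN/N$ if $H\cap N$ acts trivially on $S$, and to $0$ otherwise. So Theorem~\ref{thm kernel} applies with $M=1$. For nilpotent $H$, the indecomposable projective modules are induced from the simple modules of $O_{p'}(H)$, which are monomial. We conclude: if $N$ acts non-trivially on a simple $kG$-module, then its projective cover is an integral combination of modules $\ind_H^G\varphi$, where $H$ is a nilpotent $p'$-group and $\varphi\colon H\to k^\times$ is non-trivial on $H\cap N$.
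\end{example}

\section{Faithful Characters}

\begin{notation}
Let $\calS$ be a set of normal subgroups of $G$. We denote by $I(G|\calS)$ the $\ZZ$-span of the characters $\ind_H^G\varphi$, where $H$ is nilpotent and $\varphi\in\hat H$ is non-trivial on $H\cap S$ for all $S\in\calS$. By Lemma~\ref{lem fixed} and \ref{noth characters}(a), one has $I(G|\calS)\subseteq R(G|\calS)$, with equality if $G$ is nilpotent. Moreover, $\ind_H^GI(H|\calS_H)\subseteq I(G|\calS)$ for all $H\le G$.
\end{notation}

\begin{proposition}\label{prop several}
Let $A,N_1,\ldots,N_k$, with $k\ge0$, be normal subgroups of $G$ whose product is direct, and let $A$ be abelian. Let $\calS$ consist of $N_1,\ldots,N_k$ and of some normal subgroups of $G$ contained in $A$. Then $R(G|\calS)=I(G|\calS)$.
\end{proposition}

\begin{proof}
We use induction on $|G|$ and may assume that $G$ is not nilpotent. The hypothesis passes to every subgroup $H$, with $H\cap A$, $H\cap N_i$ and $\calS_H$. Hence
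\begin{equation}\label{eqn proper}
  \ind_H^GR(H|\calS_H)\subseteq I(G|\calS)\quad\text{for all $H<G$.}
\end{equation}
Let $\chi\in R(G|\calS)$ be irreducible.

\smallskip
(a) Suppose that $G/A$ is not nilpotent. If $k=0$, set $M:=A$. If $k\ge1$, then $A$ is the intersection of the groups $M_i:=A\prod_{j\neq i}N_j$. So $G/M_i$ is not nilpotent for some $i$, and we set $M:=M_i$. By Corollary~\ref{cor characters} we can write
\begin{equation*}
  \chi=\sum_{M\le H<G}\ind_H^G\theta_H\,,
\end{equation*}
with $\theta_H\in R(H)$, and with $\theta_H\in R(H|H\cap N_i)$ if $k\ge1$.

Let $\calS'$ be the set of members of $\calS$ contained in $M$. It contains all members of $\calS$, except possibly $N_i$. For $M\le H\le G$, let $\pi_H\colon R(H)\to R(H|\calS')$ be the projection that deletes all irreducible characters having a member of $\calS'$ in their kernel. Let $\theta\in\Irr(H)$. If $S\in\calS'$ lies in the kernel of $\theta$, then it lies in the kernel of $\ind_H^G\theta$. If there is no such $S$, then $\ind_H^G\theta\in R(G|\calS')$ by Lemma~\ref{lem fixed}. Thus $\pi_G\circ\ind_H^G=\ind_H^G\circ\pi_H$, and
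\begin{equation*}
  \chi=\pi_G(\chi)=\sum_{M\le H<G}\ind_H^G\pi_H(\theta_H)\,.
\end{equation*}
Since $\pi_H(\theta_H)\in R(H|\calS_H)$, we obtain $\chi\in I(G|\calS)$ from (\ref{eqn proper}).

\smallskip
(b) Suppose that $G/A$ is nilpotent, and let $B$ be the last term of the lower central series of $G$. Then $B\le A$ and $[B,G]=B$. So $B$ is abelian, and no non-trivial character of $B$ is $G$-stable. By \ref{noth characters}(b), every irreducible character in $R(G|B)$ is induced from a proper subgroup. Lemma~\ref{lem fixed} and (\ref{eqn proper}) now give
\begin{equation}\label{eqn B}
  R(G|\calS)\cap R(G|B)\subseteq I(G|\calS)\,.
\end{equation}
We may therefore assume that $B\le\ker\chi$.

The group $G$ is solvable. By Carter's theorem \cite[VI.12.2]{Huppert}, it has a nilpotent subgroup $H$ whose image in every quotient of $G$ is self-normalizing. As $G/B$ is nilpotent, $HB=G$. Let $S\in\calS$. Since $[S,G,\ldots,G]\le S\cap B$ for sufficiently long commutators, the image of $S$ in $G/(S\cap B)$ lies in the hypercenter. A self-normalizing subgroup contains the hypercenter. Hence $S\le H(S\cap B)$, and $S=(S\cap H)(S\cap B)$. In a module affording $\chi$, every vector fixed by $S\cap H$ is therefore fixed by $S$, and so it is zero. Thus $\chi_H\in R(H|\calS_H)$, and (\ref{eqn proper}) gives
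\begin{equation*}
  \chi+\rho=\ind_H^G\chi_H\in I(G|\calS)\,,\quad\text{where }\rho:=\chi\cdot(\ind_H^G1-1)\,.
\end{equation*}
In particular $\rho\in R(G|\calS)$. Since $B$ is transitive on $G/H$ and lies in the kernel of $\chi$, also $\rho\in R(G|B)$. By (\ref{eqn B}), $\rho\in I(G|\calS)$. Hence $\chi\in I(G|\calS)$.
\end{proof}

\begin{theorem}\label{thm faithful}
Let $G$ be a finite group and let $\chi\in\Irr(G)$.

\smallskip
{\rm (a)} Let $N\nor G$ with $N\not\le\ker\chi$. Then $\chi$ is an integral linear combination of characters $\ind_H^G\varphi$, where $H$ is nilpotent and $\varphi\in\hat H$ is non-trivial on $H\cap N$.

\smallskip
{\rm (b)} If $\chi$ is faithful, then $\chi$ is an integral linear combination of characters $\ind_H^G\varphi$, where $H$ is nilpotent, $\varphi\in\hat H$, and all irreducible constituents of $\ind_H^G\varphi$ are faithful.
\end{theorem}

\begin{proof}
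(a) This is Proposition~\ref{prop several} with $A=1$ and $\calS=\{N\}$.

\smallskip
(b) Let $\calS$ be the set of minimal normal subgroups of $G$. Let $A$ be the product of the abelian ones, and let $N_1,\ldots,N_k$ be the others. Then $A$ is abelian, and the socle of $G$ is $A\times N_1\times\cdots\times N_k$. An irreducible character lies in $R(G|\calS)$ if and only if it is faithful. Now apply Proposition~\ref{prop several}.
\end{proof}

\begin{remark}
Let $K/k$ be a Galois extension of number fields with group $G$, and let $\chi\in\Irr(G)$ be faithful. By Theorem~\ref{thm faithful}(b) and Artin reciprocity, $L(s,\chi)=\prod_iL(s,\varphi_i)^{a_i}$ with {\em integers} $a_i$ and Hecke characters $\varphi_i$ of intermediate fields $K_i$. Here no $\varphi_i$ comes from a smaller Galois extension: the cyclic extension of $K_i$ cut out by $\varphi_i$ is not contained in $K_iK'$ for any Galois extension $K'/k$ with $K'\subsetneq K$.
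\end{remark}

\section{Subnormal Subgroups}

We write $\Fit(G)$ for the Fitting subgroup of $G$. A {\em component} of $G$ is a quasisimple subnormal subgroup. We use the following facts from \cite[Chapters~2 and~9]{Isaacs2008}. Distinct components commute. If $S$ is subnormal in $G$, then $\Fit(S)=S\cap\Fit(G)$. If $S$ has no components, then $C_S(\Fit(S))\le\Fit(S)$.

\begin{definition}
For $\chi,\chi'\in\Irr(G)$ we write $\chi\approx\chi'$ if
\begin{equation*}
  \frac{(\chi_S,\mu)}{\chi(1)}=\frac{(\chi'_S,\mu)}{\chi'(1)}
\end{equation*}
for all subnormal subgroups $S$ of $G$ and all $\mu\in\hat S$.
\end{definition}

If $\chi\approx\chi'$, then $\chi$ and $\chi'$ have the same kernel. Their restrictions to $\Fit(G)$ are proportional, since every cyclic subgroup of $\Fit(G)$ is subnormal in $G$.

\begin{notation}\label{not simple}
We denote by $S_1,\ldots,S_n$ the simple components of $G$, and set $\calS:=\{S_1,\ldots,S_n\}$. Their product $N=S_1\times\cdots\times S_n$ is normal in $G$, and $G$ permutes the factors.
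\end{notation}

\begin{lemma}\label{lem primitive}
Assume that every abelian normal subgroup of $G$ is central, and let $\lambda$ be a faithful linear character of $Z:=Z(G)$. Then any two irreducible characters in $R(G|\calS)$ that lie over $\lambda$ are equivalent under $\approx$.
\end{lemma}

\begin{proof}
Let $\chi$ be such a character and set $E:=\Fit(G)$. By hypothesis $Z(E)=Z$. If $E$ had class $c\ge3$, then $\gamma_{c-1}(E)$ would be an abelian normal subgroup of $G$ that is not central. So $[E,E]\le Z$. For $x\in E\smallsetminus Z$ there is $y\in E$ with $1\neq[x,y]\in Z$. Then $\chi(x)=\chi(x^y)=\lambda([x,y])\chi(x)$, and so $\chi(x)=0$. Thus $\chi_E/\chi(1)$ depends only on $\lambda$. It now suffices to show that a subnormal subgroup $S$ lies in $E$ whenever $\chi_S$ has a linear constituent.

For such an $S$, the group $[S,S]$ fixes a non-zero vector in a module affording $\chi$. No component of $G$ fixes a non-zero vector. For the simple components this is the hypothesis. The centers of all components generate an abelian normal subgroup, so they lie in $Z$, and a non-trivial element of $Z$ acts as a non-trivial scalar. Since components are perfect, it follows that $S$ has no components. Therefore $U:=\Fit(S)=S\cap E$ satisfies $C_S(U)\le U$. Moreover, $[U,U]\le Z$ fixes a non-zero vector, so $U$ is abelian.

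Since $S$ is subnormal, there is an $m$ with $[E,S,\ldots,S]\le S\cap E=U$, where $S$ occurs $m$ times. So the $m$-th power of the augmentation ideal of $\ZZ S$ annihilates the abelian group $E/UZ$, and hence also $\Hom(E/UZ,Z)$. The map $u\mapsto[u,-]$ is an $S$-equivariant homomorphism $U\to\Hom(E/UZ,Z)$ with kernel $U\cap Z$. Thus $U$ lies in the term $Z_{m+1}(S)$ of the upper central series of $S$. As $\gamma_{m+1}(S)$ centralizes $Z_{m+1}(S)$, we obtain $\gamma_{m+1}(S)\le C_S(U)\le U\le Z_{m+1}(S)$. Hence $S$ is nilpotent, and $S=U\le E$.
\end{proof}

The groups $S_i$ need not be normal in $G$, so Proposition~\ref{prop several} does not apply to $\calS$. We use tensor induction instead.

\begin{proposition}\label{prop tensor}
With the notation of \ref{not simple}, the group $R(G|\calS)$ is spanned over $\ZZ$ by the monomial characters that it contains.
\end{proposition}

\begin{proof}
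We prove this for any $G$-stable set $\calS=\{S_1,\ldots,S_n\}$ of simple components, with product $N$. Let $\chi\in R(G|\calS)$ be irreducible and let $\vartheta=\vartheta_1\times\cdots\times\vartheta_n\in\Irr(N)$ lie under $\chi$. Every $\vartheta_i$ is non-trivial, and hence faithful. By \ref{noth characters}(b) and Lemma~\ref{lem fixed}, we may replace $G$ by the stabilizer of $\vartheta$. So we assume that $\vartheta$ is $G$-stable.

\smallskip
(a) Let $V_i$ afford $\vartheta_i$ and view $S_i$ as a subgroup of $\GL(V_i)$. Let $X_i$ be the normalizer of $S_i$ in $\mathrm{SL}(V_i)$. It is finite by Schur's lemma, it contains the perfect group $S_i$, and it induces every automorphism of $S_i$ that fixes $\vartheta_i$. Since $\vartheta$ is $G$-stable, we can identify the triples $(S_i,V_i,X_i)$ for all $i$ in one $G$-orbit $\Omega$ on $\{1,\ldots,n\}$. Let $W$ be the direct product, over these orbits, of the wreath products $X_i\wr\mathrm{Sym}(\Omega)$, where $i\in\Omega$. Then $N\nor W$, and every automorphism of $N$ induced by $G$ is also induced by $W$. The group $W$ acts on $V:=V_1\otimes\cdots\otimes V_n$, extending $\vartheta$.

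\smallskip
(b) By Theorem~\ref{thm faithful}(a), applied to $S_i\nor X_i$, there is an exact sequence
\begin{equation*}
  0\longrightarrow V_i^-\longrightarrow V_i^+\longrightarrow V_i\longrightarrow0
\end{equation*}
of $\CC X_i$-modules, where $V_i^+$ and $V_i^-$ are monomial and have no non-zero $S_i$-fixed vectors. We choose the same sequence and the same lines for all $i$ in one orbit. Let $C_i$ be the complex $V_i^-\to V_i^+$ in degrees $1$ and $0$. The group $W$ acts on the complex $C:=C_1\otimes\cdots\otimes C_n$, where permutations act with the usual signs. By the K\"unneth formula, the homology of $C$ is the $\CC W$-module $V$, placed in degree $0$. Each term of $C$ is a direct sum of tensor products of the chosen lines, and these are permuted by $W$. As an $S_i$-module, each term is a direct sum of copies of $V_i^+$ and $V_i^-$. Taking the Euler characteristic, we see that the character of $V$ is a difference of characters of monomial $\CC W$-modules in which no $S_i$ fixes a non-zero vector.

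\smallskip
(c) Let $\tilde G$ be the group of pairs $(g,w)\in G\times W$ such that $g$ and $w$ induce the same automorphism of $N$. By (a), the projection $\tilde G\to G$ is surjective. We embed $N$ diagonally in $\tilde G$. Then $N\nor\tilde G$, and the character $\Theta$ of $\tilde G$ afforded by $V$ extends $\vartheta$. By \ref{noth characters}(c), the inflation of $\chi$ to $\tilde G$ equals $\Theta\beta$ for some $\beta\in\Irr(\tilde G/N)$. By Brauer's theorem, $\beta$ is a difference of characters of monomial modules on which $N$ acts trivially. Together with (b) and \ref{noth monomial}, this shows that $\Theta\beta$ is a difference of characters of monomial $\CC\tilde G$-modules in which no $S_i$ fixes a non-zero vector. Finally we take fixed points under the kernel of $\tilde G\to G$. By \ref{noth monomial}, this expresses $\chi$ as a difference of characters of monomial $\CC G$-modules with the same property.
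\end{proof}

\begin{theorem}\label{thm subnormal}
Let $G$ be a finite group. Every $\chi\in\Irr(G)$ is an integral linear combination of monomial characters all of whose irreducible constituents $\chi'$ satisfy $\chi'\approx\chi$.
\end{theorem}

\begin{proof}
We use induction on $|G|$. Inflation from $G/K$ preserves monomial characters. It also preserves $\approx$, since the multiplicity of $\mu\in\hat S$ in an inflated character is $0$ unless $\mu$ factors through the subnormal subgroup $SK/K$. So we may assume that $\chi$ is faithful.

\smallskip
(a) Suppose that $\chi=\ind_T^G\theta$ with $T<G$ and $\theta\in\Irr(T)$, and that $\ind_T^G\theta'$ is irreducible for every $\theta'\approx\theta$. If $S$ is subnormal in $G$, then each $T\cap{}^gS$ is subnormal in $T$. So (\ref{eqn Mackey}) shows that $\theta'\approx\theta$ implies $\ind_T^G\theta'\approx\chi$. Inducing an expression for $\theta$ from $T$ to $G$, we obtain the theorem for $\chi$.

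\smallskip
(b) Suppose that $G$ has an abelian normal subgroup $A$ which is not central, and let $\nu\in\hat A$ lie under $\chi$. Since $\chi$ is faithful, the stabilizer $T$ of $\nu$ is proper. By \ref{noth characters}(b), $\chi=\ind_T^G\theta$ with $\theta\in\Irr(T)$ lying over $\nu$. Every $\theta'\approx\theta$ also lies over $\nu$, so $\ind_T^G\theta'$ is irreducible and (a) applies.

\smallskip
(c) Suppose that $\chi\notin R(G|\calS)$, with the notation of \ref{not simple}. For $\vartheta\in\Irr(N)$ set $\Lambda(\vartheta):=\{i\mid S_i\le\ker\vartheta\}$. Choose $\vartheta$ under $\chi$. Then $\Lambda:=\Lambda(\vartheta)$ is non-empty. It is not $G$-stable, since otherwise $\prod_{i\in\Lambda}S_i\le\ker\chi$. So the stabilizer $T$ of $\Lambda$ is proper, and it contains the stabilizer of $\vartheta$. By \ref{noth characters}(b), $\chi=\ind_T^G\theta$ with $\theta\in\Irr(T)$ lying over $\vartheta$. The number $(\theta_{S_i},1)/\theta(1)$ is $1$ for $i\in\Lambda$ and $0$ for $i\notin\Lambda$. The same holds for every $\theta'\approx\theta$. So any $\vartheta'\in\Irr(N)$ under $\theta'$ has $\Lambda(\vartheta')=\Lambda$, and its stabilizer in $G$ lies in $T$. Hence $\ind_T^G\theta'$ is irreducible, and (a) applies again.

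\smallskip
(d) In the remaining case, every abelian normal subgroup of $G$ is central and $\chi\in R(G|\calS)$. The character $\lambda$ of $Z(G)$ under $\chi$ is faithful. By Proposition~\ref{prop tensor}, $\chi$ is an integral combination of monomial characters in $R(G|\calS)$. Passing to $\lambda$-isotypic components, see \ref{noth monomial}, we may assume that all their irreducible constituents lie over $\lambda$. By Lemma~\ref{lem primitive}, these constituents are equivalent to $\chi$.
\end{proof}

\begin{remark}
Subnormality cannot be dropped. Let $G=\mathrm{SL}_2(3)$ and let $S$ have order $3$. There is exactly one $\chi\in\Irr(G)$ whose restriction to $S$ is a multiple of the sum of the two non-trivial characters of $S$, and it has degree $2$. If $\ind_H^G\varphi=m\chi$, then $m=(\chi_H,\varphi)\le2$ and $|G:H|=2m$. This is impossible, since $G$ has no subgroup of index $2$, and no subgroup of order $6$ acts by scalars.
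\end{remark}

\section{A Section that Commutes with Deflation}

Theorem~\ref{thm subnormal} behaves well under restriction to normal subgroups. This allows us to make the expression for a character invariant under automorphisms.

\begin{theorem}\label{thm section}
There are homomorphisms $s_G\colon R(G)\to\Rab_+(G)$, one for each finite group $G$, with the following properties.

\smallskip
{\rm (a)} One has $b_G\circ s_G=\id$.

\smallskip
{\rm (b)} If $\chi\in\Irr(G)$ and $[H,\varphi]_G$ occurs in $s_G(\chi)$, then every irreducible constituent of $\ind_H^G\varphi$ has the same kernel as $\chi$. In particular, a deflation that annihilates $\chi$ annihilates each term of $s_G(\chi)$.

\smallskip
{\rm (c)} The maps $s_G$ commute with all isogations, inflations and deflations.
\end{theorem}

\begin{proof}
First let $\chi$ be faithful and irreducible, afforded by $V$, and view $G$ as a subgroup of $\GL(V)$. Let $\Gamma$ be the group of all $x$ in the normalizer of $G$ in $\GL(V)$ with $\det(x)^{|G|}=1$. Then $\Gamma$ is finite, $G\nor\Gamma$, and $\Gamma$ induces every automorphism of $G$ that fixes $\chi$. Apply Theorem~\ref{thm subnormal} to the character of $\Gamma$ on $V$, and let $u\in\Rab_+(\Gamma)$ be the resulting element. Every non-trivial normal subgroup $N$ of $G$ is subnormal in $\Gamma$ and fixes no non-zero vector of $V$. So $N$ fixes no non-zero vector in any of the monomial modules occurring in $u$. Therefore $v:=\res^\Gamma_Gu$ satisfies $b_G(v)=\chi$, and each of its terms induces to a sum of faithful irreducible characters. Being a restriction from $\Gamma$, the element $v$ is fixed by all automorphisms of $G$ that fix $\chi$.

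We choose such an element $s_G(\chi):=v$ for one pair $(G,\chi)$ in each isomorphism class, and transport it to the other pairs in the class. By the invariance of $v$, this does not depend on the chosen isomorphisms. For arbitrary $\chi\in\Irr(G)$ we define $s_G(\chi)$ by inflation from $G/\ker\chi$, and we extend $s_G$ additively. Then (a) and the first statement of (b) hold, and the maps $s_G$ commute with isogations and inflations.

Let $N\nor G$ and $\chi\in\Irr(G)$. If $N\le\ker\chi$, then $\chi$ and $s_G(\chi)$ are inflated from corresponding elements for $G/N$, and deflation recovers these elements. If $N\not\le\ker\chi$, then $\defl^G_{G/N}\chi=0$. By Lemma~\ref{lem fixed}, every term $[H,\varphi]_G$ of $s_G(\chi)$ then has $\varphi$ non-trivial on $H\cap N$. So its deflation is $0$ by \ref{noth Rab}. This completes the proof of (b) and (c).
\end{proof}

\begin{remark}
Unlike Boltje's section $a_G$, the sections $s_G$ depend on choices. They cannot commute with restrictions. For the character $\chi$ of degree $2$ of $S_3$, properties (a) and (b) force $s_{S_3}(\chi)=[C_3,\omega]_{S_3}$, whose restriction to $C_2$ is $[1,1]_{C_2}$. They also force $s_{C_2}(\chi_{C_2})=[C_2,1]_{C_2}+[C_2,\mathrm{sgn}]_{C_2}$.
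\end{remark}

\end{document}
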